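\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\em Proof}.\ }
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\it #2}\ }
\newcommand{\CC}{{\bf C}}
\newcommand{\pp}{{\bf P}^1}
\newcommand{\Mod}{{\cal M}_2}
\newcommand{\Bif}{{\cal B}{\textrm{\scriptsize if}}}
\newcommand{\Bc}{T_{\textrm{\scriptsize bif}}}
\newcommand{\Ch}{\widehat{\cal C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the lamination theorem for bifurcation loci of quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the region of the moduli space of quadratic rational maps where an attracting $n$-cycle exists, Bassanelli and Berteloot proved that the bifurcation locus is a holomorphic motion of the bifurcation locus of the curve $Per_n(0)$, and that the bifurcation current is uniformly laminar. We give a short proof of this theorem for every $n$. The leaves come from a small surgery whose size does not depend on the map, and their compactness comes from Harnack's inequality. No information on the behaviour of the moduli space at infinity is used.
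\end{abstract}

\noindent Math Subject Class: 37F45; 37F10

\section{Introduction}

The theory of Ma\~n\'e, Sad and Sullivan \cite{MSS} splits the parameter space of a holomorphic family of rational maps into a stable set and a bifurcation locus. By the work of DeMarco \cite{DeM1,DeM2}, the latter is the support of the positive closed current $\Bc=dd^cL$, where $L$ is the Lyapunov exponent of the maximal entropy measure.

In the moduli space $\Mod$ of quadratic rational maps, consider the open set $U_n$ of parameters with an attracting cycle of period $n$. The main result of Bassanelli and Berteloot in \cite{BB2} is that the bifurcation locus in $U_n$ is a disjoint union of holomorphic discs $\sigma_\la(\Delta)$, parametrized by the multiplier of this cycle. There is one disc through each point $\la$ of the bifurcation locus of the central curve $Per_n(0)$ and, if $\mu_n^c$ denotes the bifurcation measure of that curve,
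$$\Bc\vert_{U_n}=\int[\sigma_\la(\Delta)]\;d\mu_n^c(\la).$$
Our purpose is to give a simpler proof of this result, which is stated in full as theorem \ref{main}.\\

We keep the plan of \cite{BB2}: the curves $Per_m(0)\cap U_n$ are unions of discs, these discs have limits, and they equidistribute $\Bc$. Each of the three points is proved here by a short direct argument.

To obtain the discs, the original proof uniformizes hyperbolic components. This requires the multiplier map to be proper, which is deduced from Epstein's boundedness theorem and from Milnor's description of the curves $Per_n(w)$ at infinity. We observe instead that a linear perturbation of a Blaschke product changes the multiplier by a definite amount, \emph{the same for all maps}. The multiplier is therefore a covering of $\Delta$ by $Per_m(0)\cap U_n$, and properness is not needed.

To take limits, the original proof develops an extension theorem for guided holomorphic motions in $\CC^2$. It uses Zalcman's renormalization, Picard's theorem, the constancy of the degree of the curves $Per_n(w)$, and a proof that every component of these curves meets at least three discs. We replace all this by one remark. Along each disc, the product of the multipliers of the non-attracting fixed points is a holomorphic function of modulus at least one, and it controls the position in $\Mod$. Harnack's inequality then gives compactness.

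Finally, we obtain equidistribution from Okuyama's elementary argument \cite{Ok}, which we include. The approximation of $L$ by repelling cycles is not used, nor is any count of hyperbolic components. Apart from the basic facts on $\Mod$ and $\Bc$ recalled in section \ref{frame}, the deepest tool in the proof is the measurable Riemann mapping theorem.\\

Several of these ideas have earlier sources. Changing a multiplier by a surgery modelled on Blaschke products goes back to Sullivan, Douady and Hubbard (see \cite{Do}). It has been applied to hyperbolic components of rational maps by Rees \cite{Re}, Kiwi and Rees \cite{KR}, and Gauthier, Okuyama and Vigny \cite[Section 6]{GOV}, among others. The conclusion of our proposition \ref{cover} is thus known; the form of the surgery used here makes its holomorphic dependence and its uniformity immediate. Okuyama's argument rests on a lemma of Przytycki \cite{Pr} and on a reduction of Dujardin and Favre \cite{DF}. The fact that multipliers omit the unit disc along stable families was exploited for other purposes by McMullen \cite{McM} and by Ji and Xie \cite{JX}. For $n=1$, the theorem is also presented in Berteloot's lectures \cite{Be}, and the motion has other constructions, due to Lyubich and to Uhre (see the account in \cite{PR}). Laminarity for cubic polynomials was studied by Dujardin \cite{Du}.\\

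Section \ref{frame} lists the results we quote. The discs and their limits are constructed in section \ref{motion}, equidistribution is proved in section \ref{approx}, and the theorem is deduced in section \ref{lamin}.

\section{The framework}\label{frame}

We write $\Delta_r=\{|z|<r\}$ and $\Delta=\Delta_1$, and normalize $dd^c$ by $dd^c\log|z|=\delta_0$. Periods are always exact, and super-attracting cycles count as attracting.

\subsection{The moduli space $\Mod$ and the curves $Per_n(w)$}\label{moduli}

For the following facts we refer to \cite{Mi} and \cite[Chapter 4]{Si}. The space $\Mod$ is the quotient of the space $Rat_2$ of quadratic rational maps by M\"obius conjugation. The first two elementary symmetric functions $\la_1,\la_2$ of the three fixed point multipliers identify $\Mod$ with $\CC^2$, and the product of these multipliers is $\la_1-2$. The projection $Rat_2\to\Mod$ has a local holomorphic section through every map without non-trivial automorphisms.

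For each $n$ there is a polynomial $p_n(\la,w)$ on $\CC^2\times\CC$, monic in $w$, whose roots in $\Delta$, counted with multiplicity, are the multipliers of the attracting $n$-cycles of $\la$, one for each cycle. One sets
$$Per_n(w)=\{p_n(\cdot,w)=0\},\qquad U_n=\bigcup_{w\in\Delta}Per_n(w).$$
If $\la_0$ has exactly one attracting $n$-cycle, its multiplier is a simple root of $p_n(\la_0,\cdot)$. It therefore continues as a holomorphic function $w_n$ near $\la_0$, where $Per_n(0)=\{w_n=0\}$.

By Fatou's theorem, the immediate basin of an attracting cycle contains a critical point, so a quadratic map has at most two attracting cycles. Such cycles persist under perturbation, and continue to attract the same critical points. A map is \emph{hyperbolic} if both critical points lie in attracting basins.

\subsection{The bifurcation current}

Let $(f_\la)$ be a holomorphic family in $Rat_2$, parametrized by a complex manifold. Locally it lifts to a holomorphic family $(F_\la)$ of homogeneous quadratic maps of $\CC^2$. The Green function
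$$G_\la(Z)=\lim_m2^{-m}\log\Vert F^m_\la(Z)\Vert,\qquad Z\in\CC^2\setminus\{0\},$$
is a locally uniform limit in $(\la,Z)$.

\begin{theo}\label{DeM}{\bf (DeMarco \cite{DeM1,DeM2})}
The Lyapunov function $L$ is continuous and $p.s.h$, and the support of $dd^cL$ is the bifurcation locus of the family. If $C(\la),C'(\la)$ are holomorphic lifts of the two critical points, then
$$dd^cL=dd^cG_\la(C(\la))+dd^cG_\la(C'(\la)).$$
Each term vanishes on the open set where the corresponding critical point lies in an attracting basin.
\end{theo}

The function $L$ descends to $\Mod$ (see \cite[Section 6]{BB1}), and one sets $\Bc=dd^cL$ and $\mu_n^c=dd^c(L\vert_{Per_n(0)})$. The supports of $\Bc\vert_{U_n}$ and $\mu_n^c$ are the bifurcation loci $\Bif_n$ of $U_n$ and $\Bif_n^{\;c}$ of $Per_n(0)$. They contain no hyperbolic parameter. Proposition \ref{cover} will show that $Per_n(0)$ is smooth at its non-hyperbolic points, so its singularities play no role.

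\subsection{Two tools from analysis}

We use the theorem of Ahlfors and Bers \cite{AB} in the following form. Let $\nu_s$, $s\in\Delta_\eps$, be Beltrami differentials on $\pp$ such that $\Vert\nu_s\Vert_\infty\le\frac12$ and $s\mapsto\nu_s(z)$ is holomorphic for almost every $z$. Then there is a unique quasi-conformal homeomorphism $\varphi_s$ fixing $0,1,\infty$ with dilatation $\nu_s$, and $s\mapsto\varphi_s(z)$ is holomorphic for every $z$.

We also use the following consequence of \cite[Theorem 4.1.9]{Ho}. If a sequence of $p.s.h$ functions is locally uniformly bounded above and converges almost everywhere to a finite limit, then it converges in $L^1_{loc}$.

\section{Holomorphic motion of centers}\label{motion}

\subsection{A surgery of uniform size}

The point of the next lemma is that $\eps$ does not depend on $f$.

\begin{lem}\label{surgery}
For every $0<r<1$ there exists $\eps>0$ with the following property. Let $f\in Rat_2$ have a cycle, of any period $n$ and of multiplier $a$ with $|a|\le r$, which attracts only one critical point. Then there is a holomorphic family $(f_s)_{s\in\Delta_\eps}$ in $Rat_2$, with $f_0=f$, in which this cycle persists as an attracting $n$-cycle of multiplier $a+s$. If $f$ has a second attracting cycle, it persists with the same period and the same multiplier.
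\end{lem}

\proof We perturb a model which depends only on $a$, and insert it into $f$.

\step{1}{The model.}
Let $B_a(z)=z\frac{z+a}{1+\bar az}$. Its unique critical point in $\Delta$ lies on the segment $[0,-a]$, as one sees by rotating $a$ to the real axis and applying Rolle's theorem. Fix $R\in(r,1)$. By Schwarz's lemma and compactness, there is $\rho\in(r,R)$ such that $|B_a|<\rho$ on $\overline{\Delta_R}$ whenever $|a|\le r$. Choose a smooth function $\chi$, compactly supported in $\Delta_R$ and equal to $1$ on $\Delta_\rho$, and set
$$b_s(z)=B_a(z)+sz\chi(z).$$
On $\Delta_\rho$ this map is holomorphic and fixes $0$ with multiplier $a+s$. Since $B_a'$ does not vanish for $\rho\le|z|\le R$, compactness gives $\eps\in(0,1-r)$ such that, for all $|a|\le r$ and $|s|<\eps$,
\begin{equation}\label{model}
b_s(\Delta_R)\subset\Delta_\rho\qquad\textrm{and}\qquad|\bar\partial b_s|<\tfrac12|\partial b_s|\ \textrm{ on }\{\rho\le|z|\le R\}.
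\end{equation}

\step{2}{Insertion of the model.}
Let $V$ be the component of the immediate basin which contains the critical point. The proper map $f^n:V\to V$ has just one critical point, which is simple. By the Riemann-Hurwitz formula, the components of the successive preimages in $V$ of a small disc around the periodic point are discs. Those which contain the periodic point increase to $V$. Hence $V$ is simply connected, $f^n:V\to V$ has degree two, and $f^{n-1}:f(V)\to V$ is an isomorphism.

A suitable Riemann map $\psi:V\to\Delta$ thus conjugates $f^n$ to $B_a$. With $\psi_1=\psi\circ f^{n-1}:f(V)\to\Delta$, we have $f=\psi_1^{-1}\circ B_a\circ\psi$ on $V$. Put $D=\psi^{-1}(\Delta_R)$ and
$$g_s=\psi_1^{-1}\circ b_s\circ\psi\ \textrm{ on }D,\qquad g_s=f\ \textrm{ on }\pp\setminus D.$$
This is a smooth quasi-regular map. It has degree two, being homotopic to $g_0=f$.

\step{3}{Straightening.}
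On $D$, let $\nu_s=\bar\partial g_s/\partial g_s$ be the dilatation of $g_s$; it vanishes on $\psi^{-1}(\Delta_\rho)$. At points whose $f$-orbit first enters $D$ at time $k\ge1$, let $\nu_s=(f^k)^*(\nu_s\vert_D)$. Elsewhere let $\nu_s=0$. By (\ref{model}) we have $\Vert\nu_s\Vert_\infty\le\frac12$. As the pull-backs involve only $f$, the map $s\mapsto\nu_s(z)$ is holomorphic.

The differential $\nu_s$ is $g_s$-invariant. Outside $D$ this holds by construction. On $D$ it holds because $\nu_s=0$ on $g_s(D)$: by (\ref{model}), the points of $g_s(D)$ first enter $D$ at time $n-1$, and do so in $\psi^{-1}(\Delta_\rho)$.

Let $\varphi_s$ be given by the Ahlfors-Bers theorem. Then $f_s=\varphi_s\circ g_s\circ\varphi_s^{-1}$ belongs to $Rat_2$, and $f_0=f$. Since $\varphi_s$ is conformal on $\psi^{-1}(\Delta_\rho)$, it sends the given cycle to an $n$-cycle of $f_s$ with multiplier $a+s$. On the basin of a second attracting cycle we have $g_s=f$ and $\nu_s=0$, so that $\varphi_s$ is a conformal conjugacy there.

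To see that $f_s$ is holomorphic in $s$, choose five distinct points $z_j\notin D$. The relations $f_s(\varphi_s(z_j))=\varphi_s(f(z_j))$ form a linear system in the six homogeneous coefficients of $f_s$, and this system depends holomorphically on $s$. It has rank five, because a quadratic map is determined by five values. Its solution is therefore holomorphic in $s$.\qed

\subsection{The discs through the centers}

From now on $n\ge1$ is fixed. For $m>n$ we set
$$Z_m=Per_m(0)\cap U_n.$$
A point of $Z_m$ has exactly two attracting cycles, of periods $n$ and $m$, and each attracts one critical point. A non-hyperbolic point of $U_n$ has exactly one attracting cycle, which attracts one critical point. Lemma \ref{surgery} applies to all these cycles. We denote by ${\cal C}_m$ the set of holomorphic maps $\gamma:\Delta\to Z_m$ such that $w_n(\gamma(t))=t$.

\begin{prop}\label{cover}
\begin{itemize}
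\item[1)] At every point of $Z_m$, the pair $(w_n,w_m)$ is a system of local coordinates. At every non-hyperbolic point of $U_n$, one has $dw_n\ne0$.
\item[2)] The curve $Z_m$ is the disjoint union of the discs $\gamma(\Delta)$, $\gamma\in{\cal C}_m$.
\end{itemize}
\end{prop}

\proof 1) Applied to each of the two cycles in turn, lemma \ref{surgery} yields tangent vectors on which $(dw_n,dw_m)$ equals $(1,0)$ and $(0,1)$. At a non-hyperbolic point it yields a vector on which $dw_n$ equals $1$.

2) By the first assertion, $Z_m$ is smooth and $w_n:Z_m\to\Delta$ is a local biholomorphism. Let $r<1$, and let $W\subset\Delta_r$ be an open disc of diameter less than the number $\eps$ of lemma \ref{surgery}. By that lemma, every point of $Z_m$ above $W$ lies on a holomorphic section of $w_n:Z_m\to\Delta$ defined on all of $W$. Two such sections coincide or have disjoint images, so $W$ is evenly covered. Thus $w_n:Z_m\to\Delta$ is a covering, and it is trivial because $\Delta$ is simply connected.\qed

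\subsection{Compactness and extension of the motion}

Let $K$ be the closure of $\bigcup_{m>n}Z_m$ in $U_n$. We note that
\begin{equation}\label{one}
\textrm{every }\la\in K\textrm{ has exactly one attracting cycle of period at most }n.
\end{equation}
Indeed, two such cycles would persist at a nearby point of some $Z_m$, which would then have three attracting cycles. In particular $w_n$ is well defined and continuous on $K$, and extends holomorphically near each point of $K$.

Let $\Ch$ be the closure of $\bigcup_{m>n}{\cal C}_m$ in ${\cal O}(\Delta,\CC^2)$, for locally uniform convergence. Every $\gamma\in\Ch$ satisfies $p_n(\gamma(t),t)=0$ and so takes its values in $U_n$. Hence
\begin{equation}\label{guided}
\gamma(t)\in K\quad\textrm{and}\quad w_n(\gamma(t))=t\qquad\textrm{for all }\gamma\in\Ch,\ t\in\Delta.
\end{equation}

\begin{prop}\label{ext}
The continuous map $\Ch\times\Delta\to U_n$, $(\gamma,t)\mapsto\gamma(t)$, is proper and one-to-one. It is therefore a homeomorphism onto a closed subset of $U_n$.
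\end{prop}

\proof The two properties come from Harnack's inequality and Hurwitz's theorem respectively.

\step{1}{Properness.}
For $\gamma=(\la_1,\la_2)\in\Ch$, let $P_\gamma(t)$ be the product of the multipliers of the non-attracting fixed points of $\gamma(t)$. By (\ref{one}), there is no attracting fixed point if $n>1$, and there is exactly one, of multiplier $t$, if $n=1$. Thus
$$P_\gamma(t)=\la_1(t)-2\quad(n>1),\qquad P_\gamma(t)=\la_2(t)-t\la_1(t)+t^2\quad(n=1).$$
All factors of the product have modulus at least one. So $\log|P_\gamma|$ is a non-negative harmonic function on $\Delta$, and all three fixed point multipliers have modulus at most $|P_\gamma|$. In particular
\begin{equation}\label{bound}
|\la_1|\le3|P_\gamma|,\qquad|\la_2|\le3|P_\gamma|^2.
\end{equation}

Suppose that $\gamma_k(t_k)\to\la\in U_n$. By (\ref{guided}), $\la\in K$ and $t_k\to w_n(\la)\in\Delta$. The numbers $P_{\gamma_k}(t_k)$ are bounded, so the functions $P_{\gamma_k}$ are locally uniformly bounded by Harnack's inequality. By (\ref{bound}) and Montel's theorem, a subsequence of $(\gamma_k,t_k)$ converges in $\Ch\times\Delta$.

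\step{2}{Injectivity.}
Suppose that $\gamma(t_0)=\tilde\gamma(\tilde t_0)=\la$. By (\ref{guided}), $t_0=\tilde t_0$ and $dw_n\ne0$ at $\la$. Choose local coordinates $(z,w_n)$ at $\la$. Write $\gamma=\lim\gamma_k$ and $\tilde\gamma=\lim\tilde\gamma_k$, with $\gamma_k,\tilde\gamma_k\in\bigcup_m{\cal C}_m$. If $\gamma_k=\tilde\gamma_k$ infinitely often, then $\gamma=\tilde\gamma$.

Otherwise $\gamma_k$ and $\tilde\gamma_k$ have disjoint images for large $k$, by proposition \ref{cover} and because the curves $Z_m$ are pairwise disjoint. On a small fixed disc around $t_0$, the functions $z\circ\gamma_k-z\circ\tilde\gamma_k$ then have no zero, while their limit vanishes at $t_0$. By Hurwitz's theorem the limit vanishes identically. So $\gamma=\tilde\gamma$ near $t_0$, and hence on $\Delta$.\qed

\section{An approximation formula}\label{approx}

This section follows Okuyama \cite{Ok}, with the simplification that prime periods suffice for us. The first lemma is essentially Przytycki's \cite[Lemma 1]{Pr}. We denote by ${\rm dist}$ the chordal distance on $\pp$, normalized to have diameter one.

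\begin{lem}\label{Prz}
If $c$ is a non-periodic critical point of $f\in Rat_2$, then $2^{-m}\log{\rm dist}(f^m(c),c)\to0$.
\end{lem}

\proof Put $d_m={\rm dist}(f^m(c),c)\in(0,1]$. Choose $M\ge1$ such that $f$ is $M$-Lipschitz and ${\rm dist}(f(z),f(c))\le M\,{\rm dist}(z,c)^2$ for all $z$. If $d_m\ge\frac14M^{-m}$ for all $m$, we are done. If this fails for some $m$, then $f^m$ maps the disc of center $c$ and radius $2d_m$ into the concentric disc of radius $d_m+4M^md_m^2<2d_m$. By Schwarz's lemma, the orbit of $c$ then converges to a cycle. This cycle does not contain $c$, so $\inf_kd_k>0$.\qed

In the next statement, $[Z_m]$ is the current of integration on $Z_m$ with multiplicity one.

\begin{prop}\label{equi}
As $m$ tends to infinity along the prime numbers,
$$2^{-m}[Z_m]\to\Bc\ \textrm{ on }U_n,\qquad2^{-m}\sum_{\gamma\in{\cal C}_m}\delta_{\gamma(0)}\to\mu_n^c\ \textrm{ on }Per_n(0).$$
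\end{prop}

\proof Both assertions are local. A hyperbolic parameter has a neighbourhood on which $\Bc$ and $\mu_n^c$ vanish, and which misses $Z_m$ for large $m$. We may therefore work near a non-hyperbolic $\la_0\in U_n$, lying on $Per_n(0)$ in the case of the second assertion.

\step{1}{A local equation for $Z_m$.}
Let $f$ represent $\la_0$. One critical point $c'$ is attracted by the $n$-cycle, and the other one, $c$, lies in no attracting basin. An automorphism of $f$ cannot exchange them. It thus fixes the three distinct points $c'$, $c$, $f(c)$, and is trivial. By subsection \ref{moduli}, a neighbourhood $W$ of $\la_0$ is represented by a holomorphic family $(f_\la)$, which we conjugate so that $c(\la)=0$. We take $W$ connected and so small that $c'(\la)$ remains attracted by the $n$-cycle, that $f_\la(0)\ne0$, and that a lift $F_\la$ exists. Identifying $z$ with $[z:1]$, we write
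$$F_\la^m(0,1)=(X_m(\la),Y_m(\la)).$$
For $m>n$ prime, $Z_m\cap W=\{X_m=0\}$.

We claim that $dX_m\neq0$ at each $\la'\in Z_m\cap W$. Let $z(\la)$ be the continuation of the fixed point $0$ of $f^m_{\la'}$. Since $(f_\la^m)'(0)=0$ for all $\la$ near $\la'$, we have $w_m(\la)=(f^m_\la)'(z(\la))=O(|z(\la)|)$. As $dw_m\ne0$ at $\la'$ by proposition \ref{cover}, it follows that $dz\ne0$ there. Differentiating $f^m_\la(z(\la))=z(\la)$ at $\la'$ gives $dz=dX_m/Y_m$, which proves the claim.

Consequently $dd^c\log|X_m|=[Z_m]$ on $W$. By proposition \ref{cover} again, $Z_m$ meets $Per_n(0)$ transversally, at the points $\gamma(0)$, $\gamma\in{\cal C}_m$. So $dd^c\log|X_m|=\sum\delta_{\gamma(0)}$ on $W\cap Per_n(0)$.

\step{2}{Convergence of the potentials.}
By theorem \ref{DeM}, the function $G_\la(0,1)$ is a potential of $\Bc$ on $W$, and its restriction to $Per_n(0)$ is a potential of $\mu_n^c$. We have
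$$2^{-m}\log|X_m(\la)|=2^{-m}\log\Vert F^m_\la(0,1)\Vert+2^{-m}\log{\rm dist}(f_\la^m(0),0).$$
The first term on the right tends to $G_\la(0,1)$ locally uniformly. The second is non-positive and, by lemma \ref{Prz}, tends to zero outside $\bigcup_{k\ge1}\{X_k=0\}$. No $X_k$ vanishes at $\la_0$. This union therefore has measure zero in $W$ and, if $\la_0\in Per_n(0)$, in a small disc around $\la_0$ in that curve. On both, the $p.s.h$ functions $2^{-m}\log|X_m|$ converge to $G_\la(0,1)$ in $L^1_{loc}$. Applying $dd^c$ ends the proof.\qed

\section{Laminar structure of the bifurcation locus}\label{lamin}

We can now prove the theorem of Bassanelli and Berteloot (Theorem 6.4 in the arXiv version of \cite{BB2}).

\begin{theo}\label{main}
For every $n\ge1$ there is a map $\sigma:\Bif_n^{\;c}\times\Delta\to\Bif_n$, $(\la,t)\mapsto\sigma_\la(t)$, with $\sigma_\la(0)=\la$ and the following properties:
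\begin{itemize}
\item[1)] $\sigma$ is onto;
\item[2)] $\sigma$ is continuous, and each $\sigma_\la$ is holomorphic and one-to-one;
\item[3)] $p_n(\sigma_\la(t),t)=0$ for all $\la$ and $t$;
\item[4)] the discs $\sigma_\la(\Delta)$ are pairwise disjoint.
\end{itemize}
In fact $\sigma$ is a homeomorphism, and
\begin{equation}\label{formula}
\Bc\vert_{U_n}=\int_{\Bif_n^{\;c}}[\sigma_\la(\Delta)]\;d\mu_n^c(\la).
\end{equation}
Thus $\Bif_n$ is a lamination with transverse measure $\mu_n^c$.
\end{theo}

\proof We first define $\sigma$ on a larger set, and identify the bifurcation loci at the end.

\step{1}{The motion.}
By proposition \ref{ext}, the map $\gamma\mapsto\gamma(0)$ is a homeomorphism from $\Ch$ onto a closed subset $E$ of $Per_n(0)$. Let $\la\mapsto\sigma_\la$ be its inverse. The same proposition shows that $\sigma(\la,t)=\sigma_\la(t)$ is a homeomorphism from $E\times\Delta$ onto a closed subset of $U_n$. Together with (\ref{guided}), this gives 2), 3) and 4) on $E\times\Delta$.

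\step{2}{Laminarity of $\Bc\vert_{U_n}$.}
Let $\phi$ be a $(1,1)$ test form on $U_n$. As $\sigma^{-1}({\rm Supp}\,\phi)$ is compact, and $\sigma_\la$ depends continuously on $\la$ in ${\cal O}(\Delta,\CC^2)$, the function
$$\Phi(\la)=\langle[\sigma_\la(\Delta)],\phi\rangle=\int_\Delta\sigma_\la^*\phi$$
is continuous and compactly supported on $E$. By proposition \ref{cover},
$$2^{-m}\langle[Z_m],\phi\rangle=2^{-m}\sum_{\gamma\in{\cal C}_m}\Phi(\gamma(0)).$$
The measures $2^{-m}\sum\delta_{\gamma(0)}$ are carried by the closed set $E$. By proposition \ref{equi} so is $\mu_n^c$, that is, $\Bif_n^{\;c}\subset E$. Letting $m\to\infty$ along the primes, the same proposition gives $\langle\Bc,\phi\rangle=\int\Phi\,d\mu_n^c$. This is (\ref{formula}).

\step{3}{The support.}
The set $\sigma(\Bif_n^{\;c}\times\Delta)$ is closed in $U_n$, so by (\ref{formula}) it contains the support $\Bif_n$ of $\Bc\vert_{U_n}$. Conversely, let $(\la,t)\in\Bif_n^{\;c}\times\Delta$. Take for $\phi$ the standard K\"ahler form multiplied by any non-negative test function which is positive at $\sigma_\la(t)$. Then $\Phi\ge0$ and $\Phi(\la)>0$. Since $\la\in{\rm Supp}\,\mu_n^c$, we get $\langle\Bc,\phi\rangle>0$, and so $\sigma_\la(t)\in\Bif_n$. Hence $\sigma(\Bif_n^{\;c}\times\Delta)=\Bif_n$, and the restriction of $\sigma$ to $\Bif_n^{\;c}\times\Delta$ has all the required properties.\qed

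\end{document}
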